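\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\QD}{\mathcal{Q}_D}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sim}{\mathrm{Sim}}
\newcommand{\Red}{\mathrm{Red}}

\begin{document}
\title{From separated roots and nested intervals to Zagier's conjectures on quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zagier conjectured, and Bengoechea proved, that his sums of powers of quadratic polynomials of fixed discriminant converge exponentially, and that their terms can be read off from the continued fraction of the variable. We give short proofs of both statements, independent of each other. The convergence follows, with explicit constants and without continued fractions, from one inequality between the roots of two polynomials. The description of the terms, in every even degree, follows by taking the first of a sequence of nested intervals on which a polynomial is positive. We also obtain Bengoechea's cancellation of the discarded terms by counting sign changes, without modular forms.
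\end{abstract}

\section{Introduction}

Let $D$ be a positive non-square discriminant and $\QD$ the set of integer polynomials $[a,b,c]=aX^2+bX+c$ with $b^2-4ac=D$. Write $Q(\infty)$ for the leading coefficient of $Q$. In \cite{Z}, Zagier introduced the sums
\begin{equation}\label{sum}
A_{k,D}(x)=\sum_{Q\in\QD\langle x\rangle}Q(x)^{k-1},\qquad
\QD\langle x\rangle=\{Q\in\QD: Q(\infty)<0<Q(x)\},
\end{equation}
where $x\in\R$ and $k\ge2$ is an integer. He showed that $A_{2,D}$ and $A_{4,D}$ are constant, and related the larger even values of $k$ to cusp forms of weight $2k$.

For $k=2$ the obvious estimate $Q(x)=O(1/|a|)$ only compares \eqref{sum} with the harmonic series, and Zagier's proof of convergence gives no rate. Computations with $D=5$ and $x=1/\pi$ led him to conjecture that the terms decay exponentially, and that they are drawn from a few lists generated by the continued fraction of $x$. These conjectures are settled by the main result of Bengoechea's paper \cite[Theorem 3.1 and Corollary 3.5]{B}. The notation in part (b) is recalled in Section 2.

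\begin{thm}[Bengoechea]\label{main}
Let $x\in\R$.
\begin{itemize}
\item[(a)] The series \eqref{sum} converges exponentially. It has finitely many terms exactly when $x$ is rational.
\item[(b)] Let $P$ run over $\QD$ and $\gamma$ over the matrices of the continued fraction of $x$. Then $(P,\gamma)\mapsto P|\gamma$ maps the pairs with
$$P(0)<0<P(\infty),\qquad P(\gamma(\infty))<0<P(\lfloor\gamma(x)\rfloor)$$
bijectively onto $\QD\langle x\rangle$. The same is true if $\QD$ is replaced by a $\mathrm{PGL}(2,\mathbb Z)$-class of integer polynomials of even degree with exactly two real roots, both irrational.
\end{itemize}
\end{thm}

Bengoechea deduces (a) from (b). Jameson \cite{J} also describes the terms by continued fractions, and shows that there are infinitely many when $x$ is irrational. Karabulut \cite{K} uses nearest integer continued fractions to prove exponential decay for a Hermitian analogue. Recently Grozev and Safaei \cite{GS} proved the convergence of weighted versions of \eqref{sum} by iterating a functional equation along the continued fraction; their exponential estimate concerns the expansion produced by this iteration. All the proofs of (a) known to us pass through a continued fraction expansion.

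We prove (a) directly from the definition. Each polynomial in \eqref{sum} has one root to the right of $x$, and \emph{the distances from $x$ to any two of these roots differ by a factor greater than $1+1/D$}. The reason is Liouville's: a certain non-zero integer has absolute value at least $1$. That integer is a classical invariant of a pair of quadratic forms, but we have not seen it applied to \eqref{sum}. Neither reduction theory nor a functional equation is needed.

For (b) we keep Bengoechea's idea of comparing the convergents of $x$ with the interval on which a polynomial is positive. The simplification is to read her inequalities as saying that a certain interval is the first of a nested sequence to fit inside it. This shows in one step, with no case distinction, that the map is well defined, injective and surjective. The same step gives her two other bijections, without the auxiliary maps between simple and reduced polynomials used in \cite{B}.

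The second section fixes notation and the third contains the whole proof of Theorem \ref{main}. The last two sections are complements, on the cancellation of the discarded terms and on Eichler integrals.

\section{Polynomials and continued fractions}

For even $d\ge2$, let $\F_d$ be the set of integer polynomials of degree $d$ with exactly two real roots, both irrational. They do not vanish on $\mathbb Q\cup\{\infty\}$. The group $\Gamma=\mathrm{PGL}(2,\mathbb Z)$ acts on $\F_d$, and on $\QD\subset\F_2$, by
$$(P|\gamma)(X)=(\mu X+\nu)^dP(\gamma(X)),\qquad \gamma(X)=\frac{\alpha X+\beta}{\mu X+\nu}.$$
Since $d$ is even,
\begin{equation}\label{sign}
(P|\gamma)(y)\ \text{ and }\ P(\gamma(y))\ \text{ have the same sign for all }y\in\R\cup\{\infty\}.
\end{equation}
We call $P$ \emph{simple} if $P(0)<0<P(\infty)$, and \emph{reduced} if $P(-1)<0<P(0)$ and $P(\infty)>0$. For $\A\subset\F_d$ we denote by $\A^\Sim$ and $\A^\Red$ the corresponding subsets, and put $\A\langle x\rangle=\{Q\in\A:Q(\infty)<0<Q(x)\}$.

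The rest of this section is not used for part (a). The continued fraction of $x$ is generated by
$$\gamma_0=\mathrm{Id},\qquad n_i=\lfloor\gamma_i(x)\rfloor,\qquad
\gamma_{i+1}=\begin{pmatrix}0&1\\1&-n_i\end{pmatrix}\gamma_i ,$$
and $n_i\ge1$ for $i\ge1$. We put $\Gamma(x)=\{\gamma_1,\gamma_2,\dots\}$. If $x$ is rational, the sequence ends with the matrix $\gamma_N$ for which $\gamma_N(x)=\infty$, and we set $n_N=\lfloor\infty\rfloor=\infty$.

For $i\ge1$ let $I_i$ be the preimage of $[0,\infty]$ under $\gamma_i$. By the recursion,
\begin{equation}\label{I}
I_i=\gamma_i^{-1}[0,\infty],\qquad I_{i+1}=\gamma_i^{-1}[n_i,\infty].
\end{equation}
For rational $x$ we use the second formula to define $I_{N+1}=\{x\}$. The endpoints of $I_i$ are $r_{i-1}=\gamma_i^{-1}(0)$ and $r_i=\gamma_i^{-1}(\infty)$, where $r_0=\infty$ and $r_1,r_2,\dots$ are the convergents of $x$. These tend to $x$ or end at $x$ \cite[Chapter X]{HW}. Hence
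\begin{equation}\label{nest}
\text{the intervals }\ [n_0,\infty]=I_1\supsetneq I_2\supsetneq\cdots\ \text{ shrink to }x,
\end{equation}
meaning that all of them contain $x$ and every neighbourhood of $x$ contains one of them.

\section{Separating and nesting: proofs of the conjectures}

The next two statements give part (a) of Theorem \ref{main}, with constants independent of $x$.

\begin{thm}\label{decay}
Let $x\in\R$ and $\lambda=1+1/D$. The elements of $\QD\langle x\rangle$ can be listed as $Q^{(0)},Q^{(1)},\dots$ in decreasing order of their larger root, and then
$$0<Q^{(n)}(x)<D\lambda^{-n}.$$
In particular, the remainder of \eqref{sum} after $n$ terms is at most $(D+1)(D\lambda^{-n})^{k-1}$.
\end{thm}

\begin{proof}
A polynomial $Q=[a,b,c]\in\QD\langle x\rangle$ has roots $w'<x<w$ with $|a|(w-w')=\sqrt D$. Put $u=w-x$. Then
\begin{equation}\label{box}
0<|a|\,u<\sqrt D,\qquad 0<|a|(x-w')<\sqrt D.
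\end{equation}
Take two distinct such polynomials, marked by subscripts $1$ and $2$, with $|a_1|\le|a_2|$. Substituting $w,w'=(-b\mp\sqrt D)/2a$ and $ww'=c/a$ gives
$$a_1a_2(w_1-w_2)(w_1'-w_2')=a_1c_2+a_2c_1+\frac{D-b_1b_2}{2}.$$
The right side is an integer, since $b_1\equiv b_2\equiv D\pmod 2$. The left side is non-zero, since $\sqrt D$ is irrational and so each of $w,w'$ determines $Q$. By \eqref{box}, $w_1'$ and $w_2'$ both lie in $(x-\sqrt D/|a_1|,\,x)$, whence $|a_1(w_1'-w_2')|<\sqrt D$. Therefore
$$|u_1-u_2|=|w_1-w_2|>\frac1{|a_2|\sqrt D}>\frac{u_2}{D},$$
and the larger of $u_1,u_2$ exceeds $\lambda$ times the smaller.

All the numbers $u$ lie in $(0,\sqrt D)$. So they can be listed in decreasing order, and $u^{(n)}<\sqrt D\,\lambda^{-n}$. Finally, $Q(x)=|a|(x-w')\,u<\sqrt D\,u$ by \eqref{box}.
\end{proof}

\begin{prop}
The set $\QD\langle x\rangle$ is finite if and only if $x$ is rational.
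\end{prop}

\begin{proof}
If $x=p/q$, then $q^{-2}\le Q^{(n)}(x)<D\lambda^{-n}$, which bounds $n$.

Let $x$ be irrational. Fix a monic $P\in\QD$, with roots $\theta-\sqrt D$ and $\theta$. By Dirichlet's theorem there are infinitely many fractions $p/q$ in lowest terms with $q>0$ and $|qx-p|<1/q$. For each one choose integers $g,h$ with $gp+hq=\operatorname{sign}(qx-p)$, changing $g$ modulo $q$ so that $\theta-1<g/q<\theta$. Then $\gamma(X)=(gX+h)/(qX-p)$ lies in $\Gamma$ and satisfies
$$\theta-1<\gamma(\infty)<\theta<\frac gq+\frac1{q|qx-p|}=\gamma(x).$$
So $Q=P|\gamma$ belongs to $\QD\langle x\rangle$ by \eqref{sign}, and $Q(p/q)=q^{-2}$ because $P$ is monic. No $Q$ arises from infinitely many fractions, since in the limit this would give $Q(x)=0$.
\end{proof}

We turn to part (b). Call a pair $(P,\gamma_i)$, with $\gamma_i\in\Gamma(x)$, \emph{admissible} if $P$ is simple and $P(\gamma_i(\infty))<0<P(n_i)$.

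\begin{thm}\label{bij}
Let $x\in\R$ and let $\A\subset\F_d$ be stable under $\Gamma$. Then $(P,\gamma)\mapsto P|\gamma$ is a bijection from the set of admissible pairs with $P\in\A$ onto $\A\langle x\rangle$.
\end{thm}

\begin{proof}
The condition $P(\gamma(\infty))<0$ says that $Q=P|\gamma$ is negative at $\infty$. Fix any $Q\in\A$ with $Q(\infty)<0$. The set $J$ on which $Q>0$ is a bounded open interval (possibly empty), so it contains a closed interval exactly when it contains its endpoints. With $P=Q|\gamma_i^{-1}$, we get from \eqref{sign} and \eqref{I}
\begin{align*}
I_i\subset J&\iff P(0)>0\ \text{ and }\ P(\infty)>0,\\
I_{i+1}\subset J&\iff P(n_i)>0\ \text{ and }\ P(\infty)>0.
\end{align*}
As $P(0)\ne0$, the pair $(P,\gamma_i)$ is admissible exactly when $I_i\not\subset J$ and $I_{i+1}\subset J$. By \eqref{nest}, this happens for exactly one $i$ if $x\in J$, and for none otherwise.
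\end{proof}

\begin{rem}
For $D=5$ the simple polynomials are $X^2\pm X-1$, and they generate Zagier's two lists. We have $\gamma_i(\infty)\in[-1,0]$ for $i\ge1$, by induction from $\gamma_1(\infty)=0$. So the whole list of $X^2+X-1$ occurs in \eqref{sum}, as Zagier predicted. The $i$-th member of the other list is selected exactly when $n_i\ge2$ and $\gamma_i(\infty)>(1-\sqrt5)/2$.
\end{rem}

Theorem \ref{main} is now proved. Other chains of intervals give the companion results \cite[Theorems 3.3 and 3.6]{B}. With $T(X)=X+1$, the matrices of the slow continued fraction form the set
$$\Gamma(x)'=\{T^{-j}\gamma_i:\ i\ge1,\ j\in\mathbb Z,\ 1\le j\le n_i\}.$$
Those of the negative continued fraction form the subset $\Gamma_1(x)=\{\tilde\gamma_1,\tilde\gamma_2,\dots\}$ of $\Gamma_1=\mathrm{PSL}(2,\mathbb Z)$. Here $\tilde\gamma_0=\mathrm{Id}$ and $\tilde\gamma_{i+1}(X)=1/(\lceil\tilde\gamma_i(x)\rceil-\tilde\gamma_i(X))$, and we stop if $\tilde\gamma_i(x)=\infty$. We use the standard fact that its convergents $\tilde r_i=\tilde\gamma_i^{-1}(\infty)$ decrease from $\tilde r_0=+\infty$ to $x$.

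\begin{thm}
Let $x\in\R$, and let $\A,\B\subset\F_d$ be stable under $\Gamma$ and $\Gamma_1$ respectively. Then $(P,\gamma)\mapsto P|\gamma$ gives bijections
\begin{align*}
\{(P,\gamma)\in\A^\Red\times\Gamma(x)':P(\gamma(\infty))<0\}&\longrightarrow\A\langle x\rangle,\\
\{(P,\gamma)\in\B^\Sim\times\Gamma_1(x):P(\gamma(\infty))<0<P(\gamma(x))\}&\longrightarrow\B\langle x\rangle.
\end{align*}
\end{thm}

\begin{proof}
Fix $Q$ and $J$ as in the previous proof, and put $P=Q|\gamma^{-1}$.

For the first map, use the chain formed by $I_1$ and the intervals $\gamma_i^{-1}[j,\infty]$ with $i\ge1$ and $1\le j\le n_i$. Its step indexed by $\gamma=T^{-j}\gamma_i$ goes from $\gamma^{-1}[-1,\infty]$ to $\gamma^{-1}[0,\infty]$. The chain passes inside $J$ at this step exactly when $P$ is reduced.

For the second map, use the chain $[x,\tilde r_i]$, $i\ge0$. Its step indexed by $\gamma=\tilde\gamma_i$ moves the right endpoint from $\gamma^{-1}(0)$ to $\gamma^{-1}(\infty)$. The chain passes inside $J$ at this step exactly when $P$ is simple and $P(\gamma(x))>0$.

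Both chains start with an unbounded interval and shrink to $x$. So each passes inside $J$ once if $x\in J$, and never otherwise.
\end{proof}

\section{Sign changes and cancellation}

Let $\A\subset\QD$ be stable under $\Gamma$, and put
$$A_{k,\A}(x)=\sum_{Q\in\A\langle x\rangle}Q(x)^{k-1},\qquad
L_{k,\A}(x)=\sum_{P\in\A^\Sim}\ \sum_{\gamma\in\Gamma(x)}(P|\gamma)(x)^{k-1}.$$
By Theorem \ref{bij}, the first sum is obtained from the second by discarding the pairs that are not admissible.

We first recall the estimate of \cite{B} showing that the complete lists decay exponentially. The matrix $\gamma_i$ sends the column $(x,1)$ to $(\delta_{i-1},\delta_i)$, where
$$\delta_{-1}=x,\qquad\delta_0=1,\qquad\delta_{i+1}=\delta_{i-1}-n_i\delta_i.$$
These are the remainders of Euclid's algorithm, so $0\le\delta_{i+1}<\delta_i$ for $i\ge0$, and $\delta_{i+1}<\delta_{i-1}/2$ for $i\ge1$. A simple $P=[a,b,c]\in\QD$ has $|a|+|b|+|c|\le b^2+4|ac|=D$. Hence $\A^\Sim$ is finite and
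\begin{equation}\label{abs}
|(P|\gamma_i)(x)|=|a\delta_{i-1}^2+b\delta_{i-1}\delta_i+c\delta_i^2|\le D\delta_{i-1}^2\le 2^{2-i}D.
\end{equation}

Bengoechea discovered, by means of period polynomials, that the discarded terms cancel for even $k$. We show that they occur in opposite pairs $Q,-Q$. The count is a termwise, iterated form of Zagier's proof of the functional equation of $A_{k,D}$ in \cite{Z}.

\begin{thm}
For every integer $k\ge2$,
$$L_{k,\A}+(-1)^kL_{k,-\A}=A_{k,\A}+(-1)^kA_{k,-\A}.$$
In particular $L_{k,\A}=A_{k,\A}$ if $k$ is even and $\A=-\A$, for instance if $\A=\QD$.
\end{thm}

\begin{proof}
Let $Q\in\QD$ with $Q(x)\ne0$. Let $m(Q)$ be the number of $i\ge1$ for which $Q|\gamma_i^{-1}$ is simple, that is, for which $Q(r_{i-1})<0<Q(r_i)$. Thus $m(Q)$ and $m(-Q)$ count the upward and downward sign changes in $Q(r_0),Q(r_1),\dots$. This sequence starts with the sign of $Q(\infty)$ and eventually has the sign of $Q(x)$. So both numbers are finite and
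$$m(Q)-m(-Q)=\chi(Q)-\chi(-Q),$$
where $\chi$ is the indicator function of $\QD\langle x\rangle$. Multiply by $Q(x)^{k-1}$ and sum over all such $Q$ in $\A$. The sums converge absolutely by \eqref{abs}.
\end{proof}

\begin{rem}
The hypothesis $\A=-\A$ is absent from \cite[Corollary 4.3]{B}, but it cannot be dropped. Let $\A$ be the class of $X^2-3$. Its simple elements are $X^2-3$ and $X^2\pm2X-2$, because the other three simple forms of discriminant $12$ represent $-1$, which is not a square modulo $3$. For $x=1/2$ we have $n_1=2$, $n_2=\infty$, $\gamma_1(\infty)=0$ and $\gamma_2(\infty)=-1/2$. The only discarded pair is $(X^2-2X-2,\gamma_1)$, so $L_{k,\A}(1/2)-A_{k,\A}(1/2)=(-1/2)^{k-1}$.
\end{rem}

\section{A remark on Eichler integrals}

The expansion of Eichler integrals in \cite[Corollary 4.2(ii)]{B} can also be obtained directly, by telescoping. This device is not new: it is used in \cite{B} for the negative continued fraction, and in \cite{GS} for the ordinary one.

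Let $F$ be continuous on $\R$ with period $1$, and suppose that $X^dF(1/X)-F(X)$ is a polynomial $P$ of degree at most $d$, with $d\ge2$ even. The even part of the Eichler integral of a cusp form of weight $d+2$ for $\Gamma_1$ is such a function, and $-P$ is then the even part of the period polynomial. Put $\Phi(s,t)=t^dF(s/t)$ and $\Phi(s,0)=0$. This function is continuous on $\R^2$, and the homogeneous form of $P$ is $\Phi(t,s)-\Phi(s,t)$. Since $\delta_i\equiv\delta_{i-2}$ modulo $\delta_{i-1}$, periodicity gives
$$(P|\gamma_i)(x)=\Phi(\delta_{i-2},\delta_{i-1})-\Phi(\delta_{i-1},\delta_i)\qquad(i\ge1).$$
The $\delta_i$ tend to $0$ or end at $0$, so $\sum_{\gamma\in\Gamma(x)}(P|\gamma)(x)=\Phi(x,1)=F(x)$ for every real $x$.

\end{document}
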